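\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tm}{t_{\mathrm M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\title[Intervals of monic integer transfinite diameter $1/2$]
{The exact range of lengths forcing monic integer transfinite diameter $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hare and Smyth proved that all real intervals with length between $1$ and
$1.008848$ have monic integer transfinite diameter $\frac12$, and that this
fails for lengths above $1.064961507$. We find the exact threshold. It is
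given by a system of three elliptic integrals, and equals $1.0592\ldots$.

More generally, we evaluate the monic integer transfinite diameter of every
interval with length between $1$ and $1.065$, and the function $L_-(t)$ of
Hare and Smyth for $\frac12\le t<7^{-1/3}$. We also show that
$L_+(\frac12)>\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction and Results}

For a compact real interval $I$ and a nonconstant polynomial $P$, put
$\|P\|_I=\max_I|P|$ and $\|P\|_I^*=\|P\|_I^{1/\deg P}$. The \emph{monic
integer transfinite diameter} $\tm(I)$, introduced by Borwein, Pinner and
Pritsker \cite{BPP}, is the infimum of $\|P\|^*_I$ over the nonconstant monic
$P\in\Z[x]$. To describe how it depends on the length $|I|$, Hare and Smyth
\cite{HS} defined
\[
L_-(t)=\inf\{|I|:\tm(I)>t\},\qquad L_+(t)=\sup\{|I|:\tm(I)\le t\}.
\]
Their main theorem, that intervals of length $1$ or a little more have
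$\tm(I)=\frac12$, rests on the estimate
\[
1.008848\le L_-(\tfrac12)\le1.064961507.
\]
We know of no later improvement of either bound. The lower one comes from
explicit monic polynomials. The upper one is the span of the roots
\[
\beta_1=-0.3279852\ldots,\qquad\beta_2=0.5910\ldots,\qquad
\beta_3=0.7369762\ldots
\]
of $Q_0(x)=7x^3-7x^2+1$. Our main result is the sharp form of their theorem.

\begin{thm}\label{thm:main}
All intervals $I$ of length $\ell$ have $\tm(I)=\frac12$ if and only if
$1\le\ell\le L$, where
\[
L=L_-(\tfrac12)=1.0592\ldots
\]
is the constant given by Theorem \ref{thm:L} at $t=\frac12$.
\end{thm}

To give the constant exactly we use, for $0<u<a$ and $0<v<b$, the function
\[
\psi(x)=\left|\frac{(x+u)(x-v)}{(x+a)(x-b)}\right|^{1/2}.
\]

\begin{thm}\label{thm:L}
Let $\frac12\le t<7^{-1/3}$, and put $-a=\beta_1+\delta$ and $b=\beta_3$. The
equations
\begin{gather}
\int_0^{-u}\psi'(x)\log|x|\,dx=\int_0^{v}\psi'(x)\log|x|\,dx=\log\frac1t,
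\label{eq:uv}\\
\int_{\beta_1}^{-a}\frac{\psi(x)}{|x|}\,dx=\log\frac1{7t^3}\label{eq:delta}
\end{gather}
have exactly one solution $(u,v,\delta)$ with $0<u<a$, $0<v<b$,
$\psi(0)\le\frac38$ and $0<\delta<0.01$. For this solution
\[
L_-(t)=\beta_3-\beta_1-\delta,
\]
and every interval $I$ of this length has $\tm(I)\le t$.
\end{thm}

Both theorems are proved in Section \ref{sec:extremal}. They follow from a
formula for $\tm(I)$, stated in Section \ref{sec:further}.

Several earlier ideas enter the proofs. Hilmar \cite{Hil} saw that a nonmonic
polynomial bounds $\tm(I)$ from below even when a root lies just outside $I$,
because polynomials cannot grow too quickly off $I$. That small integer
polynomials must contain a high power of $x$ was exploited by Borwein and
Erd\'elyi \cite{BE} and by Flammang, Rhin and Smyth \cite{FRS}, and Pritsker
\cite{Pr} treated such forced factors by weighted potential theory. Our lower
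bound for $\tm(I)$ combines these two ideas. For the matching upper bound we
adapt the filtration argument behind Zhang's arithmetic Nakai--Moishezon
theorem \cite{Zh}; see also Moriwaki \cite{Mo}. In a related direction, Smith
\cite{Sm} showed that the resultant inequalities for \emph{all} integer
polynomials characterize limit distributions of algebraic integers; see
\cite{BMQS,QY} for recent extensions. In our problem just eight polynomials
need to be tested, and this is why an exact answer is possible.

\section{Definitions and Further Results}\label{sec:further}

Clearly $\tm(I)$ is monotone under inclusion, and is unchanged by the maps
$x\mapsto\pm x+n$ with $n\in\Z$. A monic $P\in\Z[x]$ has
$|P(\frac12)|\ge2^{-\deg P}$, so that
\begin{equation}\label{eq:half}
\tm(I)\ge\tfrac12\quad\text{whenever }|I|\ge1 .
\end{equation}
By moving its midpoint into $[0,\frac12]$, we can write any interval with
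$1\le|I|\le1.065$ as $[-a,b]$ with $0\le a\le b\le1.0325$. If $a\le0.24$ then
$\tm(I)=\frac12$, as is shown by the monic polynomial in the last row of
Table \ref{tab}. We call the other intervals \emph{admissible}. Precisely,
$[-a,b]$ is admissible if
\[
0.24\le a\le b\quad\text{and}\quad1\le a+b\le1.065 .
\]
From now on $\frac12\le t\le7^{-1/3}$, and
\[
\eta=\log\frac1{7t^3},\qquad\text{so that}\quad
0\le\eta\le\log\tfrac87=0.13353\ldots.
\]

\begin{lem}\label{lem:uv}
For an admissible $I=[-a,b]$, the equations \eqref{eq:uv} have exactly one
solution with $0<u<a$, $0<v<b$ and $\psi(0)\le\frac38$. It satisfies
\[
u<\tfrac15,\qquad v<\tfrac14,\qquad
0\le\frac1u-\frac1v\le\frac1a-\frac1b.
\]
\end{lem}

With these $u$ and $v$, and for real $\beta\notin(-u,v)$, let $G_{I,t}(\beta)$
be the integral of $\psi(x)/|x|$ over the interval between $\beta$ and the
nearest point of $I$. Thus $G_{I,t}(\beta)\ge0$, with equality if $\beta\in I$.

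\begin{thm}\label{thm:formula}
Let $I$ be admissible and $\frac12\le t\le7^{-1/3}$. Then $\tm(I)\le t$ if and
only if
\begin{equation}\label{eq:crit}
G_{I,t}(\beta_1)+G_{I,t}(\beta_2)+G_{I,t}(\beta_3)\ge\log\frac1{7t^3}.
\end{equation}
\end{thm}

Since \eqref{eq:crit} is trivially true at $t=7^{-1/3}$, the theorem and
\eqref{eq:half} show that $\tm(I)$ is the least $t\in[\frac12,7^{-1/3}]$
satisfying \eqref{eq:crit}.

The lower bound for $L_-(\frac12)$ in \cite{HS} was obtained by exhibiting
monic polynomials with $\|P\|^*_I=\frac12$. No argument of that kind can go
past $\sqrt{17}/4=1.0307\ldots$, because of the next result.

\begin{prop}\label{prop:unattained}
The interval $I=\bigl[\frac{1-\sqrt{17}}8,\frac{1+\sqrt{17}}8\bigr]$ has
$\tm(I)=\frac12$, but $\|P\|^*_I>\frac12$ for every nonconstant monic
$P\in\Z[x]$.
\end{prop}

Hare and Smyth also showed that $\sqrt2\le L_+(\frac12)\le1.4715$. Their lower
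bound is not the true value.

\begin{prop}\label{prop:Lplus}
We have $L_+(\frac12)\ge1.425$.
\end{prop}

These two propositions are proved in Section \ref{sec:props}.

\section{Constructing monic polynomials}

In this section we produce small monic integer polynomials from a small
integer polynomial, which need not be monic, and a small real polynomial. By
an \emph{irreducible} polynomial we mean a nonconstant primitive polynomial in
$\Z[x]$, irreducible over $\Q$, with positive leading coefficient. A subscript
$<N$ restricts to degrees less than $N$.

\begin{lem}\label{lem:lattice}
Let $Q$ be irreducible, of degree $d$ and with leading coefficient $q$. Let
$T\in\R[x]$ have degree at most $m$, and suppose that
\begin{equation}\label{eq:res}
q^m\prod_{Q(\beta)=0}|T(\beta)|\ge1 .
\end{equation}
Then there is a bounded set $\mathcal B\subset\R[x]_{<d}$ such that, whenever
$j\ge0$ and $N\ge jm+d$,
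\[
\R[x]_{<N}=\Z[x]_{<N}+T^j\mathcal B+Q\,\R[x]_{<N-d}.
\]
\end{lem}

\begin{proof}
Identify the algebra $\mathcal A=\R[x]/(Q)$ with $\R^d$ using the basis
$1,x,\dots,x^{d-1}$. For $N\ge d$ the image $\Lambda_N$ of $\Z[x]_{<N}$ is a
lattice in $\mathcal A$, contained in the field $\Q[x]/(Q)$. By Gauss's lemma,
for $c\in\Z$ we have $cx^N\in\Lambda_N$ exactly when $q\mid c$. Hence
$\Lambda_N$ has covolume $q^{d-N}$, and $qx\Lambda_N\subset\Lambda_N$.

Multiplication by $T$ on $\mathcal A$ has determinant $\prod T(\beta)$. So, by
\eqref{eq:res}, the lattice $T^{-j}\Lambda_N$ has covolume at most
$q^{d-N+jm}\le1$. By Minkowski's theorem it contains some $\xi\ne0$ in
$[-1,1]^d$. This $\xi$ is invertible, since $T^j\xi$ is a nonzero element of
the field. Therefore $\xi,(qx)\xi,\dots,(qx)^{d-1}\xi$ are independent vectors
of the lattice, with sizes bounded in terms of $Q$ alone. It follows that
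$\mathcal A=T^{-j}\Lambda_N+\mathcal B$ for a fixed bounded set $\mathcal B$.
Multiply by $T^j$ and lift to $\R[x]$, noting that
$T^j\mathcal B\subset\R[x]_{<N}$.
\end{proof}

\begin{prop}\label{prop:monic}
Let $D\in\Z[x]$ be monic, let $S\in\Z[x]$ have degree $m\ge1$, and let
$T\in\R[x]$ have degree at most $m$. If \eqref{eq:res} holds for every
irreducible factor $Q$ of $S$, then for every interval $I$ of positive length
\[
\tm(I)\le M^{1/(m+\deg D)},\qquad\text{where }M=\max(\|DS\|_I,\|DT\|_I).
\]
\end{prop}

\begin{proof}
After removing a constant factor we may assume that $S=Q_1\cdots Q_r$, with
the $Q_i$ irreducible and not necessarily distinct. Apply Lemma
\ref{lem:lattice} to $Q_1$ with $N=(j+1)m$, then to $Q_2$ with
$N=(j+1)m-\deg Q_1$, and so on. This gives a bounded set
$\mathcal B'\subset\R[x]_{<m}$ such that, for all $j\ge0$,
\[
\R[x]_{<(j+1)m}=\Z[x]_{<(j+1)m}+T^j\mathcal B'+S\,\R[x]_{<jm}.
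\]
Using this for $j=n-1,\dots,0$ in turn, we get
\[
\R[x]_{<nm}=\Z[x]_{<nm}+\sum_{j=0}^{n-1}S^{n-1-j}T^j\mathcal B'.
\]
Let $s$ be the leading coefficient of $S$, and decompose $(S/s)^n-x^{nm}$ in
this way. We obtain $B_j\in\mathcal B'$ for which
\[
P_n=(S/s)^n-\sum_{j=0}^{n-1}S^{n-1-j}T^jB_j
\]
is a monic integer polynomial of degree $nm$. Then
$\|D^nP_n\|_I=O(nM^n)$, and we let $n\to\infty$.
\end{proof}

\section{The extremal function: Proof of Lemma \ref{lem:uv}}

Throughout this section $I=[-a,b]$ is admissible, so that
\[
a\le0.5325,\qquad 0.5\le b\le0.825,\qquad b-a\le0.585,\qquad
0.1824\le ab\le0.5325^2 .
\]
For $0<u<a$ and $0<v<b$, let $F_-$ and $F_+$ be the first and second integrals
in \eqref{eq:uv}, and put
\[
\al=\psi(0)=\sqrt{\frac{uv}{ab}},\qquad\la=\frac1u-\frac1v,\qquad
\la^*=\frac1a-\frac1b .
\]
For $-1/a\le y\le1/b$ we also put
\[
k(y)=\sqrt{(1+uy)(1-vy)}=\sqrt{1-uv\,y(y+\la)}.
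\]

\subsection{Existence}
We first compute $F_--F_+$. By integration by parts, it is the principal value
of $\int_{-u}^v\psi(x)\,dx/x$. Let $\omega$ be the arcsine probability measure
on $[-1/a,1/b]$, which is symmetric about $-\la^*/2$. From the standard
integrals
\[
\int\frac{d\omega(y)}{1-xy}=\sqrt{\frac{ab}{(x+a)(b-x)}},\qquad
\mathrm{p.v.}\!\int_{-u}^v\frac{\sqrt{(x+u)(v-x)}}{x(1-xy)}\,dx
=\pi\,\frac{1-k(y)}{y}
\]
we get
\begin{equation}\label{eq:diff}
F_--F_+=\frac{\pi uv}{\sqrt{ab}}\int\frac{y+\la}{1+k(y)}\,d\omega(y).
\end{equation}

Next we estimate $F_-+F_+$, assuming that $\la\le\la^*$. On $[-u,v]$ we have
\[
\frac{\psi(x)^2}{\al^2}-1=\frac{-Kx(x+w)}{(1+x/a)(1-x/b)},\qquad
\text{where } K=\frac1{uv}-\frac1{ab},\quad w=\frac{\la^*-\la}K .
\]
Taking $x=-u$ shows that $w<u$. For $0<s<\al$ the equation $\psi(x)=s$ on
$[-u,v]$ reduces to a quadratic, with one root in $(-u,-w)$ and one in
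$(0,v)$. The product of their moduli is $ab(\al^2-s^2)/(1-s^2)$. We substitute
$s=\psi(x)$ on these two ranges, and integrate by parts on $[-w,0]$. This gives
\begin{equation}\label{eq:sum}
F_-+F_+=\Phi(\al)-\al\log(ab)-E,
\end{equation}
where
\[
\Phi(\al)=\int_0^\al\log\frac{1-s^2}{\al^2-s^2}\,ds
=(1+\al)\log(1+\al)-(1-\al)\log(1-\al)-2\al\log(2\al)
\]
and, using $\sqrt{1+z}\le1+z/2$,
\begin{equation}\label{eq:E}
0\le E=\int_0^w\frac{\psi(-x)-\al}{x}\,dx
\le\frac{\al(\la^*-\la)^2}{4K(1-w/a)}.
\end{equation}

Now take $(\al,\la)\in[\frac1{10},\frac38]\times[0,\la^*]$ as the variables,
with $u,v>0$ defined by $uv=\al^2ab$ and $v-u=\la uv$. Then
$u\le\al\sqrt{ab}<\frac15$. Also $v-u\le\al^2(b-a)<0.083$, whence
$u+v\le\al(a+b)<0.4$ and $v<\frac14$. We examine the four sides of this
rectangle.

If $\la=0$ then $y/(1+k(y))$ is odd and increasing, so $F_-\le F_+$ by
\eqref{eq:diff}. If $\la=\la^*$ then $k$ is symmetric about $-\la^*/2$, so
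$F_-\ge F_+$.

If $\al=\frac1{10}$ then \eqref{eq:sum} gives $F_-+F_+<0.7<2\log(1/t)$. If
$\al=\frac38$ then $K=55/(9ab)$ and $w\le\frac9{55}(b-a)<0.4a$. With
$z=(b-a)^2/(4ab)<1$, inequality \eqref{eq:E} gives
$E\le\frac3{11}\al z\le\al\log(1+z)$. As $ab(1+z)=(a+b)^2/4$, we obtain
\[
F_-+F_+\ge\Phi(\tfrac38)-\tfrac34\log0.5325>1.41>2\log(1/t).
\]
By the Poincar\'e--Miranda theorem (or the intermediate value theorem, if
$\la^*=0$) the rectangle contains a solution of \eqref{eq:uv}. This proves all
of Lemma \ref{lem:uv} except uniqueness.

\subsection{The extremal property, and uniqueness}
Take any solution of \eqref{eq:uv} with $\al\le\frac38$, and let
$\Sigma=[-a,-u]\cup[v,b]$. With the branch of the square root that is
holomorphic off $\Sigma$ and equal to $1$ at infinity, Cauchy's formula gives
\[
\frac1z\sqrt{\frac{(z+u)(z-v)}{(z+a)(z-b)}}
=\frac\al z+\int_\Sigma\frac{d\mu(x)}{z-x},\qquad
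d\mu(x)=\frac{\psi(x)}{\pi|x|}\,dx .
\]
The measure $\mu$ on $\Sigma$ has mass $1-\al$. Its logarithmic potential is
continuous on $\C$, as its density lies in $L^{3/2}$. Define
\begin{equation}\label{eq:G}
G(z)=\al\log|z|+\int\log|z-x|\,d\mu(x)+c,
\end{equation}
with $c$ chosen so that $G(b)=0$. Then $G$ is constant on each component of
$\Sigma$, and $G'(x)=\psi(x)/x$ at all other real $x\ne0$. Integrating by
parts, we find that the value of $G(z)-\al\log|z|$ at $0$ equals both
$G(v)+F_+$ and $G(-u)+F_-$. So \eqref{eq:uv} says that
\begin{equation}\label{eq:G0}
G=0\ \text{ on }\Sigma,\qquad
G(z)=\al\log|z|+\log(1/t)+o(1)\ \text{ as }z\to0 .
\end{equation}
On the real line, $G$ is negative exactly on $(-u,v)$. Elsewhere on that line
it is the function $G_{I,t}$ of Section \ref{sec:further}.

Let $g\ge0$ be the Green function of $\overline\C\setminus\Sigma$ with pole at
$0$, extended by zero to $\Sigma$. Then $g(z)=-\log|z|-\rho+o(1)$ at $0$, where
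$e^\rho$ is the capacity of $\{1/x:x\in\Sigma\}$. The capacity of a compact
real set is at least a quarter of its measure \cite[Theorem 5.3.2]{Ra}. So,
with $p=(ab)^{-1/2}\in[1.87,2.35]$,
\[
e^\rho\ge\frac14\Bigl(\frac1u+\frac1v-\frac1a-\frac1b\Bigr)
\ge\frac14\Bigl(\frac{16}3p-1.065p^2\Bigr)>1.5,
\]
and hence $\rho>\frac25$.

\begin{lem}\label{lem:compare}
Let $U$ be subharmonic on $\C$, with $U\le0$ on $I$ and
$U(z)\le\log|z|+O(1)$ at infinity. Suppose that $U(z)-\kappa\log|z|$ has a
finite limit at $0$, which is at least $\log(1/t)-\eps$, where $\eps\ge0$. Then
\[
\al\le\kappa+\tfrac52\eps,\qquad\text{and}\qquad
U\le G+\tfrac52\eps g\quad\text{on }\C\setminus\{0\}.
\]
\end{lem}

\begin{proof}
The function $U-G-(\al-\kappa)g$ is subharmonic off $\Sigma\cup\{0\}$. It is
bounded above near $0$ and $\infty$, and has upper limit at most $0$ on
$\Sigma$. By the extended maximum principle it is nowhere positive. Letting
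$z\to0$ gives $(\al-\kappa)\rho\le\eps$, and both claims follow.
\end{proof}

Given two solutions of \eqref{eq:uv} with $\al\le\frac38$, the lemma with
$\eps=0$ shows that each of the two functions $G$ is at most the other. Since
$G$ determines $u$ and $v$, the proof of Lemma \ref{lem:uv} is complete.

\subsection{Two estimates}
We keep $t$ fixed, and use subscripts to show the dependence on the interval.

\begin{lem}\label{lem:vary}
Let $I$ and $J$ be admissible, and $\sigma\ge1$.
\begin{enumerate}
\item[(a)] If $J\subset I$ then $G_I\le G_J$, $u_J\le u_I$ and $v_J\le v_I$.
\item[(b)] If $I\subset\sigma J$ then $\al_I^2\le\sigma^5\al_J^2$.
\item[(c)] If $J\subset I\subset\sigma J$ then $u_I/u_J$ and $v_I/v_J$ lie in
$[1,\sigma^7]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Lemma \ref{lem:compare} on $J$ to $U=G_I$, and compare the real
sets where $G_I$ and $G_J$ are negative. For (b), apply it on $I$ to
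$U(z)=G_J(z/\sigma)$, with $\eps=\al_J\log\sigma$. This gives
$\al_I\le\al_J(1+\frac52\log\sigma)\le\sigma^{5/2}\al_J$. Hence
$u_Iv_I\le\sigma^7u_Jv_J$, which with (a) gives (c).
\end{proof}

For $\ell=a+b$ put
\[
\gamma_\ell(r)=\int_0^r\frac{ds}{\sqrt{s(s+\ell)}}
=2\operatorname{arcsinh}\sqrt{r/\ell}.
\]
The formula for $G'$ shows that, for $r\ge0$,
\begin{equation}\label{eq:out}
G(b+r)=\int_0^rk\Bigl(\frac1{b+s}\Bigr)d\gamma_\ell(s),\qquad
G(-a-r)=\int_0^rk\Bigl(\frac{-1}{a+s}\Bigr)d\gamma_\ell(s).
\end{equation}
Since $0\le\la\le\la^*$, we have $k(y)^2\ge1-\al^2$ for $y\ge0$, and
$k(y)^2\ge1-\al^2b/a>0.71^2$ for $y\le0$. Therefore
\begin{equation}\label{eq:crude}
G(b+r)\ge\sqrt{1-\al^2}\,\gamma_\ell(r)\ge0.92\,\gamma_\ell(r),\qquad
G(-a-r)\ge0.71\,\gamma_\ell(r).
\end{equation}

\section{Intervals of length at most 1.065: Proof of Theorem
\ref{thm:formula}}

We need, for each interval, one integer polynomial $R$ with
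$\|R\|_I^*\le\frac12$. These are given in Table \ref{tab}, where
\[
Q_0=7x^3-7x^2+1,\qquad Q_1=4x^2-x-1,\qquad Q_2=9x^3-5x^2-2x+1 .
\]
An admissible interval has $b\le1.065-a$. So it lies in the interval $J$ of
the first, second, \dots, sixth row, according as the first of the numbers
$0.465$, $0.42$, $0.385$, $0.32$, $0.29$, $0.24$ not exceeding $a$ is the
first, second, \dots, sixth.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Interval $J$&Polynomial $R$&Bounds for $1000\,|R|^{1/\deg R}$\\
\hline
$[-0.6,0.6]$&$x^6(3x^2-1)$&$498,\ 500^*,\ 500^*,\ 498$\\
$[-0.465,0.645]$&$x^{28}(2x-1)(3x^2-1)^3Q_1^2Q_2^2$&
 $493,\ 493,\ 465,\ 436,\ 485,\ 491,\ 486,\ 467,\ 494$\\
$[-0.42,0.68]$&$x^{11}(2x-1)(3x-2)Q_1^2$&$497,\ 453,\ 485,\ 494,\ 424,\ 493$\\
$[-0.385,0.745]$&$x^{22}(2x-1)^2(3x-2)Q_1^2Q_0^4$&
 $494,\ 451,\ 498,\ 452,\ 422,\ 442,\ 497,\ 487$\\
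$[-0.32,0.775]$&$x^{23}(x-1)^9(2x-1)Q_0^4$&$498,\ 495,\ 466,\ 476,\ 496$\\
$[-0.29,1]$&$x^{29}(x-1)^{15}Q_0^2$&$498,\ 500^*,\ 499,\ 496$\\
\hline
$[-0.24,1.04]$&$x^{11}(x-1)^7(x^2+x-1)$&$496,\ 500^*,\ 498,\ 334$\\
\hline
\end{tabular}
\medskip
\caption{Integer polynomials with $\|R\|^*_J\le\frac12$.}\label{tab}
\end{table}

The zeros of $R$ cut $J$ into pieces, and the last column gives an upper bound
on each piece, from left to right. All zeros of $R$ are real, so $\log|R|$ is
strictly concave on each piece. Its maximum there is at the unique zero of
$R'/R$, or failing that at an endpoint of $J$, and each entry can be checked
with a single tangent line. The starred entries are exact: they occur at
$x=\frac12$ or $x=-\frac12$, where $R'=0$ and $|R|=2^{-\deg R}$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Suppose first that $\tm(I)\le t$. Given $\eps>0$, take a monic $P\in\Z[x]$, of
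degree $n$ say, with $\|P\|_I^*\le te^\eps$. The lowest nonzero coefficient of
$P$ has modulus at least $1$, so Lemma \ref{lem:compare} applies to
$U=\frac1n\log|P|-\log t-\eps$. As in \cite{BPP}, the resultant of $P$ with the
nonmonic irreducible polynomial $Q_0$ is a nonzero integer. Hence
\[
0\le\log7+\frac1n\sum_{i=1}^3\log|P(\beta_i)|
\le-\eta+3\eps+\sum_{i=1}^3\bigl(G(\beta_i)+\tfrac52\eps g(\beta_i)\bigr).
\]
Letting $\eps\to0$ gives \eqref{eq:crit}.

Conversely, assume \eqref{eq:crit}. Take $R$ from the first six rows of Table
\ref{tab} with $\|R\|^*_I\le\frac12\le t$. The function
$V(z)=G(z)-\al\log|z|+\log t$ is continuous on $\C$. For an irreducible $Q$ of
degree $d$ and leading coefficient $q$, put
\[
h(Q)=(1-\al)\log q+\sum_{Q(\beta)=0}V(\beta).
\]
We claim that $h(Q)\ge0$ for all irreducible factors of $R$. By \eqref{eq:G0}
we have $h(x)=0$. For the other factors,
\[
h(Q)=\log(qt^d)-\al\log|Q(0)|+\sum_{Q(\beta)=0}G(\beta).
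\]
All their roots are real and of modulus greater than $\frac14$, so each
$G(\beta)$ is nonnegative. We take them in turn.
\begin{itemize}
\item For $2x-1$, $Q_1$ and $Q_2$ we have $qt^d\ge1$ and $|Q(0)|=1$.
\item For $3x-2$ we have $h\ge\log\frac32-\frac38\log2>0$.
\item For $x-1$, \eqref{eq:crude} gives
$G(1)\ge0.92\,\gamma_{1.065}(0.175)>0.72>\log2$.
\item For $3x^2-1$, it gives
$G(-1/\sqrt3)\ge0.71\,\gamma_{1.065}(0.0448)>0.289>\log\frac43$.
\item For $Q_0$, the claim is \eqref{eq:crit}.
\end{itemize}

Now choose $x_1,x_2,\ldots\in\Sigma$, equidistributed with respect to
$\mu/(1-\al)$, such that
\[
\frac1m\sum_{i\le m}\log|\beta-x_i|\longrightarrow
\frac1{1-\al}\int\log|\beta-x|\,d\mu(x)
\]
for each zero $\beta$ of $R$. By the strong law of large numbers, almost every
sequence of independent samples will do. Fix $\eps>0$. For a large multiple
$n$ of $\deg R$, put $m=n-\lceil\al n\rceil$ and
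\[
D=x^{n-m},\qquad S=R^{n/\deg R}/D,\qquad
T=(te^{c+\eps})^n\prod_{i\le m}(x-x_i),
\]
with $c$ as in \eqref{eq:G}. Here $S\in\Z[x]$, because $\al\le\frac38$ while
the exponent of $x$ in $R$ exceeds $\frac12\deg R$.

At each zero $\beta$ of $R$ we have $\frac1n\log|T(\beta)|\to V(\beta)+\eps$.
So for each irreducible factor $Q$ of $R$,
\[
\frac1n\log\Bigl(q^m\prod_{Q(\beta)=0}|T(\beta)|\Bigr)\longrightarrow
h(Q)+d\eps>0,
\]
and \eqref{eq:res} holds for large $n$. If $z_n\to z$ in $I$, then
equidistribution and the upper semicontinuity of the logarithm give
$\limsup\frac1n\log|T(z_n)|\le V(z)+\eps$. As $V$ is continuous, it follows
that $\frac1n\log|T|\le V+2\eps$ on $I$ for large $n$. Since $|x|\le1$ on $I$,
we then have
\[
|DT|^{1/n}\le|x|^\al e^{V+2\eps}=te^{G+2\eps}\le te^{2\eps}\quad\text{on }I .
\]
Also $|DS|^{1/n}\le t$ on $I$. Proposition \ref{prop:monic} gives
$\tm(I)\le te^{2\eps}$, and $\eps$ is arbitrary.
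\end{proof}

\section{The extremal interval: Proofs of Theorems \ref{thm:main} and
\ref{thm:L}}\label{sec:extremal}

It remains to find how short an interval can be while violating
\eqref{eq:crit}. We show that it is best to shorten $[\beta_1,\beta_3]$ at its
left end only. For $0\le\delta\le0.01$, let $I(\delta)$ be the admissible
interval $[\beta_1+\delta,\beta_3]$.

We first locate $\la$ more precisely. Suppose that $k_-\le k\le k_+$ on
$[-1/a,1/b]$, so that $W=1/(1+k)$ lies between $1/(1+k_+)$ and $1/(1+k_-)$.
Let $W_0$ be the average of these two bounds. Since \eqref{eq:diff} vanishes,
\[
\Bigl(\la-\frac{\la^*}2\Bigr)\int W\,d\omega
=-\int\Bigl(y+\frac{\la^*}2\Bigr)(W-W_0)\,d\omega .
\]
Now $\int|y+\la^*/2|\,d\omega=(1/a+1/b)/\pi$, and so
\begin{equation}\label{eq:la}
\Bigl|\la-\frac{\la^*}2\Bigr|\le
\frac{k_+-k_-}{1+k_-}\cdot\frac{1/a+1/b}{2\pi}.
\end{equation}
For $I(\delta)$ we have $\la^*<1.79$ and $1/a+1/b<4.51$. As
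$k^2\le1+uv\la^2/4$, we may take $k_-=0.71$ and $k_+=1.02$. Thus
\begin{equation}\label{eq:la2}
|\la-\la^*/2|<0.14\quad\text{and}\quad\la<1.04\qquad\text{for }I(\delta).
\end{equation}

For an admissible $I$, we write the second integrand of \eqref{eq:out} as
\begin{equation}\label{eq:f}
f_I(r)=\sqrt{\Bigl(1-\frac uX\Bigr)\Bigl(1+\frac vX\Bigr)}
=\sqrt{1-\frac{uv}X\Bigl(\frac1X-\la\Bigr)},\qquad X=a+r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:L}]
By \eqref{eq:crude}, any real point $\beta$ at distance at least $0.01$ from an
admissible $I$ has
\begin{equation}\label{eq:far}
G_I(\beta)\ge0.71\,\gamma_{1.065}(0.01)>0.137>\eta .
\end{equation}
The left side of \eqref{eq:delta} is $G_{I(\delta)}(\beta_1)$. It vanishes at
$\delta=0$, and is continuous in $\delta$ by Lemma \ref{lem:vary}(c). It is
also strictly increasing. Indeed, for $\delta<\delta'$ the function
$G_{I(\delta')}-G_{I(\delta)}$ is nonnegative, harmonic off $I(\delta)$, and
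positive at the left endpoint of $I(\delta)$, so it is positive at $\beta_1$.
In view of \eqref{eq:far}, equation \eqref{eq:delta} therefore has exactly one
solution $\delta\in(0,0.01)$, which we now fix.

For $0\le\delta'<\delta$ the interval $I(\delta')$ contains $\beta_2$ and
$\beta_3$, and violates \eqref{eq:crit}. So $\tm(I(\delta'))>t$, and
$L_-(t)\le\ell$, where $\ell=\beta_3-\beta_1-\delta$.

To finish, it is enough to prove that
\begin{equation}\label{eq:goal}
G_I(\beta_1)+G_I(\beta_3)\ge\eta
\end{equation}
for every admissible $I$ of length $\ell$. Write $I=I_0+s$, where
$I_0=I(\delta)$. We abbreviate $f_{I_0}$, $\al_{I_0}$ and $\gamma_\ell$ to
$f_0$, $\al_0$ and $\gamma$, so that $\eta=\int_0^\delta f_0\,d\gamma$. By
\eqref{eq:far} we may assume that $-0.01<s<0.01-\delta$.

We begin by comparing $I$ with $I_0$. The interval $J=I\cap I_0$ is admissible,
and its endpoints have modulus greater than $0.3$. So both $I$ and $I_0$ lie
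in $\sigma J$, where $\sigma=e^{|s|/0.3}$. By Lemma \ref{lem:vary}(c), the
quantities $u/X\le\frac23$ and $v/X\le1$ in \eqref{eq:f} change by a factor
between $\sigma^{-8}$ and $\sigma^8$ on passing from $I_0$ to $I$. The
derivatives of $\log f$ with respect to their logarithms have modulus at most
$1$ and $\frac14$ respectively. Hence
\begin{equation}\label{eq:lip}
f_I\ge\sigma^{-10}f_0\ge e^{-34|s|}f_0 .
\end{equation}
From \eqref{eq:f}, \eqref{eq:la2} and the definition of $\gamma$ we also have,
for $0<r\le0.01$,
\begin{equation}\label{eq:logder}
0\le f_0'/f_0\le4,\qquad\gamma'/\gamma\ge49,\qquad\gamma''/\gamma'\le-50 .
\end{equation}

\emph{Case 1: $s\ge0$.} By \eqref{eq:lip} and \eqref{eq:logder},
\[
G_I(\beta_1)\ge e^{-34s}\int_0^{\delta+s}f_0\,d\gamma
\ge e^{-34s}\,\frac{\gamma(\delta+s)}{\gamma(\delta)}\,\eta
\ge e^{15s}\eta\ge\eta .
\]

\emph{Case 2: $s<0$.} For $I_0$ and $0\le r\le\delta$ we have $1/X>3.04$,
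$\la<1.04$ and $uv>0.234\,\al_0^2$. So $f_0(r)^2\le1-1.4\al_0^2$. On the other
hand, Lemma \ref{lem:vary}(b) gives $\al_I^2\le\sigma^5\al_0^2<1.2\al_0^2$.
Thus $\eta\le\sqrt{1-\al_I^2}\,\gamma(\delta)$, and by \eqref{eq:crude}
\[
G_I(\beta_3)\ge\eta\,\gamma(|s|)/\gamma(\delta).
\]
This proves \eqref{eq:goal} if $|s|\ge\delta$. Otherwise put
$|s|=\theta\delta$, with $0<\theta<1$. By the concavity of
$\operatorname{arcsinh}$ we get $G_I(\beta_3)\ge\sqrt\theta\,\eta$. By
\eqref{eq:logder} the function $f_0\gamma'$ is decreasing, so \eqref{eq:lip}
gives
\[
G_I(\beta_1)\ge e^{-0.34\theta}\int_0^{(1-\theta)\delta}f_0\,d\gamma
\ge(1-0.34\theta)(1-\theta)\,\eta .
\]
Finally,
$\sqrt\theta-\theta=\sqrt\theta(1-\theta)/(1+\sqrt\theta)
\ge\frac12\theta(1-\theta)$, so these two lower bounds add up to at least
$\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:L} and \eqref{eq:half}, $\tm(I)=\frac12$ whenever
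$1\le|I|\le L$. For each $\ell>L$, the definition of $L_-$ and monotonicity
give an interval of length $\ell$ with $\tm>\frac12$. For $\ell<1$, the
polynomial $x$ shows that $\tm([-\ell/2,\ell/2])<\frac12$.

It remains to justify the decimal value. Let $t=\frac12$, and consider
$I(\delta)$ for the two trial values $\delta=0.00567$ and $\delta=0.00576$. For
both of them
\[
0.3222<a<0.3224,\qquad0.23745<ab<0.23761,\qquad1.744<\la^*<1.747 .
\]
By \eqref{eq:la2}, both $\la$ and $\la^*-\la$ lie in $(0.73,1.02)$. Also
$K\ge55/(9ab)>25.6$, so $w<0.04$, and \eqref{eq:E} gives $E<0.0044$. Hence, by
\eqref{eq:sum},
\[
1.3862<\Phi(\al)-\al\log(ab)<1.3907 .
\]
The middle expression increases with $\al$ on $(0,\frac38]$. It is less than
$1.3855$ at $\al=0.325$, and greater than $1.3917$ at $\al=0.328$. So $\al$
lies between these values, and
\[
0.025<uv<0.0256 .
\]
We may now take $k_-=0.9$ and $k_+=1.004$ in \eqref{eq:la}, which gives
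$0.833<\la<0.913$.

Insert the extreme values of $a$, $uv$ and $\la$ in the last expression of
\eqref{eq:f}. The two resulting bounds for $f_{I(\delta)}$ are concave in $r$.
Using a chord for the lower bound and the tangent at $0$ for the upper one, we
find that
\[
0.9053+0.7r\le f_{I(\delta)}(r)\le0.9112+0.7r\qquad(0\le r\le0.0058).
\]
The mean of $r$ on $[0,\delta]$ with respect to $d\gamma_\ell$, where
$\ell=|I(\delta)|$, lies between $0.33\delta$ and $\delta/3$. Therefore
\begin{align*}
G_{I(\delta)}(\beta_1)&<0.9126\times0.14620<0.13343<\log\tfrac87
 &&\text{for }\delta=0.00567,\\
G_{I(\delta)}(\beta_1)&>0.9066\times0.14735>0.13358>\log\tfrac87
 &&\text{for }\delta=0.00576,
\end{align*}
the second factors being bounds for $\gamma_\ell(\delta)$. So the solution of
\eqref{eq:delta} lies between the trial values. As
$\beta_3-\beta_1=1.0649615\ldots$, we conclude that $1.0592<L<1.0593$.
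\end{proof}

\section{Proofs of Propositions \ref{prop:unattained} and
\ref{prop:Lplus}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:unattained}]
Theorem \ref{thm:main} gives $\tm(I)=\frac12$. The rest is an instance of the
$p$-adic obstruction in \cite[Section 10]{HS}, and can be seen directly. The
endpoints of $I$ are the roots of $Q_1=4x^2-x-1$. Suppose that $P\in\Z[x]$ is
monic of degree $n\ge1$, with $\|P\|_I\le2^{-n}$. Since the resultant of $P$
and $Q_1$ is a nonzero integer, $|P|=2^{-n}$ at both endpoints. So $Q_1$
divides $2^nP+1$ or $2^nP-1$ in $\Z[x]$. Modulo $2$ this says that $x+1$
divides $1$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lplus}]
Let $I=[-0.2125,1.2125]$ and $z=x(1-x)$, so that $-1.030625\le4z\le1$ on $I$.
Put
\[
R_1=z^{30}(15z^2-1),\qquad R_2=z^{65}(4z+1)^3(4z-1)^2 .
\]
Since $z^2<\frac1{15}$ on $I$, the maximum of $|R_1|$ is $4^{-32}$, taken at
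$z^2=\frac1{16}$. On the three pieces into which $-\frac14$ and $0$ cut the
range of $z$, the maxima of $4^{70}|R_2|$ are less than $0.87$, $0.02$ and
$0.98$. So $\|R_1\|_I^*$ and $\|R_2\|_I^*$ are at most $\frac12$.

Raise $R_1$ and $R_2$ to powers of equal degree, and write these as $DS$ and
$DT$, where $D$ is the largest common power of $x(x-1)$. Then $S$ and $T$ are
coprime integer polynomials of the same degree. The left side of
\eqref{eq:res} is now a positive integer, and Proposition \ref{prop:monic}
gives $\tm(I)\le\frac12$.
\end{proof}

\section{Final Comments}

Theorem \ref{thm:formula} shows that $L_-(7^{-1/3})\ge1.065$, whereas
$L_-(t)<\beta_3-\beta_1<1.065$ for all smaller $t$. So $L_-$ has a jump at
$7^{-1/3}$, and the formula of Theorem \ref{thm:L} does not extend to that
point.

We have not determined $L_+(\frac12)$, for which the bounds are now
$1.425\le L_+(\frac12)\le1.4715$. Our method needs an explicit integer
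polynomial $R$ with $\|R\|^*_I\le\frac12$, and such polynomials are much harder
to find for intervals of this length.

\end{document}
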